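# Sharp robustness of the Erdős–Ko–Rado theorem for Sym(n), Alt(n) and PGL(2,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunderson, Meagher, Morris, Pantangi and Shirazi asked how many pairs $\{g,g^{-1}\}$ must be deleted from the connection set of a derangement graph before its independence number grows. It suffices to delete the $\mathbf d$ pairs containing a derangement that maps $i$ to $j$, and they proved that fewer never suffice for $\mathrm{PGL}(2,q)$. We prove that a successful deletion not containing one of this kind needs $(3/2-o(1))\mathbf d$ pairs for $\mathrm{PGL}(2,q)$, and $(1+1/e-o(1))\mathbf d$ pairs for $\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$. Both constants are sharp. We also solve the corresponding problem for growth beyond any fixed integer factor. This answers two of their questions, disproves their conjecture on strict robustness, and gives its optimal replacement.

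## 1. Introduction

Let $G\le \mathrm{Sym}(n)$ be 2-transitive and let $\Delta$ be its set of derangements. The *stars* $G_{i\to j}=\{g\in G:g(i)=j\}$ have size $N=|G|/n$.

A *deletion set* is an inverse-closed set $D\subseteq\Delta$. Its *labels* are the sets $\{g,g^{-1}\}$ with $g\in D$, and $\ell(D)$ is their number. Let $\Gamma_D$ be the graph on $G$ in which $x$ and $y$ are adjacent when $x^{-1}y\in\Delta\setminus D$. Thus $\Gamma=\Gamma_\emptyset$ is the derangement graph. We write $\alpha$ for the independence number.

For $T\subseteq[n]$ put
$$\Delta_{i\to j}=\Delta\cap G_{i\to j},\qquad \Delta_T=\bigcup_{i,j\in T,\ i\ne j}\Delta_{i\to j},\qquad \mathbf d=\ell(\Delta_{\{1,2\}}).$$
If $\Delta_T\subseteq D$, then $\bigcup_{i\in T}G_{i\to1}$ is independent in $\Gamma_D$. Hence
$$\alpha(\Gamma_D)\ge w(D)N,\qquad\text{where } w(D)=\max\{|T|:\Delta_T\subseteq D\}\ge1 .$$

Following Gunderson, Meagher, Morris, Pantangi and Shirazi [8], call $G$ *EKR robust* if $\alpha(\Gamma_D)=N$ whenever $\ell(D)<\mathbf d$. Call it *strict EKR robust* if $\alpha(\Gamma_D)=N$ whenever $w(D)=1$.

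### Previous results

The equality $\alpha(\Gamma)=N$ is proved in [3] for $\mathrm{Sym}(n)$, in [12] for $\mathrm{Alt}(n)$, and in [13] for $\mathrm{PGL}(2,q)$ on the projective line. For the deletion problem in these groups, the best results I know are those of [8]:

* $\mathrm{PGL}(2,q)$ is EKR robust, with $\mathbf d=q(q-1)/2$ (Theorem 5.2).
* For $\mathrm{Sym}(p)$ with $p$ an odd prime, $\alpha(\Gamma_D)>N$ implies $\ell(D)\ge(p-2)!$ (Lemma 5.4). This bound is about $e\mathbf d/p$.
* $\mathrm{Sym}(3)$ and $\mathrm{Sym}(4)$ are EKR robust, but $\mathrm{Sym}(5)$ is not.

That paper asks whether $\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ are EKR robust for large $n$ (Questions 7.3 and 7.5). It also conjectures that $\mathrm{PGL}(2,q)$ is strict EKR robust (Conjecture 7.8).

Stability theorems [4, 14] and results on random edge deletion [9] do not settle these problems. Even when $\ell(D)<\mathbf d$, a positive proportion of the pairs in a large independent set of $\Gamma_D$ can be edges of $\Gamma$.

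### New results

From now on $G$ is $\mathrm{Sym}(n)$, $\mathrm{Alt}(n)$, or $\mathrm{PGL}(2,q)$ with $n=q+1$. Put
$$\kappa=\begin{cases}1/e&\text{for }\mathrm{Sym}(n)\text{ and }\mathrm{Alt}(n),\\ 1/2&\text{for }\mathrm{PGL}(2,q).\end{cases}$$

**Theorem 1.** Fix an integer $t\ge1$. For all sufficiently large $n$,
$$\min\{\ell(D):\ w(D)\le t,\ \alpha(\Gamma_D)>tN\}=\left(\binom{t+2}{2}-2+\kappa+O_t(n^{-1/3})\right)\mathbf d .$$

Although the threshold is asymptotic, the theorem has exact consequences.

**Corollary 2.** There are absolute constants $C$ and $n_0$ such that, if $n\ge n_0$ and $\ell(D)\le(1+\kappa-Cn^{-1/3})\mathbf d$, then
$$\alpha(\Gamma_D)=\begin{cases}2N&\text{if }\Delta_{\{i,j\}}\subseteq D\text{ for some }i\ne j,\\ N&\text{otherwise.}\end{cases}$$
The constant $1+\kappa$ is best possible. In particular, $\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ are EKR robust for all large $n$.

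**Corollary 3.** Fix $t\ge1$ and let $n$ be sufficiently large. If $D$ has the fewest labels subject to $\alpha(\Gamma_D)>tN$, then $D=\Delta_T$ for a set $T$ of $t+1$ points, and $\alpha(\Gamma_D)=(t+1)N$.

Theorem 1 disproves the conjecture of [8] for large $q$. Simpler examples settle every $q$.

**Proposition 4.** $\mathrm{PGL}(2,q)$ is strict EKR robust if and only if $q=2$.

I have not computed $n_0$, so Corollary 2 strengthens [8, Theorem 5.2] only for large $q$. Some restriction on the degree is needed for both robustness and uniqueness. Robustness fails for $\mathrm{Sym}(5)$. Uniqueness fails for $\mathrm{PGL}(2,3)=\mathrm{Sym}(4)$, where deleting the $\mathbf d=3$ double transpositions makes $\mathrm{Alt}(4)$ independent.

**Outline.** Section 2 shows that $\Gamma$ is quasirandom between two stars $G_{i\to k}$ and $G_{j\to k}$. Section 3 shows that a large independent set of $\Gamma_D$ has positive density in some star $G_{i\to k}$. Sections 4 and 5 study how the set is distributed among $G_{1\to k},\dots,G_{n\to k}$ and prove the lower bound. Section 6 gives the constructions.

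## 2. Quasirandomness

Except in the proof of Proposition 4, $n$ is sufficiently large. Expectations, inner products and $L^2$ norms use the uniform probability measure on the domain of the function, unless stated otherwise. Put
$$\psi(g)=\mathrm{fix}(g)-1,\qquad \delta=\frac{|\Delta|}{|G|},\qquad M=|\Delta_{1\to2}|=\frac{|\Delta|}{n-1},\qquad \rho=\frac MN .$$
The character $\psi$ is irreducible.

The signs of the derangements of $[n]$ sum to $\det(J-I)=\pm(n-1)$, where $J$ is the all-ones matrix. The group $\mathrm{PGL}(2,q)$ has $q^2(q-1)/2$ derangements. So in all three families both $\delta$ and $\rho$ equal $\kappa+O(1/n)$. Two distinct stars share at most $N/(n-1)$ elements, and so
$$(1-O(1/n))M\le\mathbf d\le M. \tag{1}$$

For $u:G\to\mathbb R$, define an operator on $L^2(G)$ by $R_uf(x)=\mathbb E_y\,u(x^{-1}y)f(y)$. It preserves the isotypic component $V_\chi$ of each irreducible character $\chi$. If $u$ is an inversion-invariant class function, then $R_u$ acts on $V_\chi$ as the scalar $\langle u,\chi\rangle/\chi(1)$. For arbitrary $u$ we have the standard bound (compare [7])
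$$\|R_u|_{V_\chi}\|\le \|u\|_2/\sqrt{\chi(1)}. \tag{2}$$
Indeed, $R_u^*R_u$ has trace $\|u\|_2^2$. It commutes with left translations, so each of its eigenvalues on $V_\chi$ has multiplicity at least $\chi(1)$.

We use two facts about characters.

* For $n\ge9$, every irreducible character of $\mathrm{Sym}(n)$ other than $1,\mathrm{sgn},\psi,\mathrm{sgn}\cdot\psi$ has degree at least $n(n-3)/2$ [16]. Hence every irreducible character of $\mathrm{Alt}(n)$ other than $1,\psi$ has degree at least $n(n-3)/4$.
* $\mathrm{PGL}(2,q)$ has at most two linear characters, and its other irreducible characters have degree $q-1$, $q$ or $q+1$. All of them have absolute value at most 1 on the set $U$ of the $q^2-1$ elements with exactly one fixed point. See the character tables in [13].

**Lemma 5.** We can write $1_\Delta=\delta(1-\psi)+u_1+u_2$ with $\|u_1\|_\infty=O(1/n)$ and $\|R_{u_2}\|=O(1/n^2)$.

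*Proof.* Expand $1_\Delta$ in irreducible characters. The coefficients of $1$ and $\psi$ are $\delta$ and $-\delta$, and every coefficient has absolute value at most 1. For $\mathrm{Alt}(n)$ the degree bound lets us take $u_1=0$. The same holds for $\mathrm{Sym}(n)$, where $\mathrm{sgn}$ and $\mathrm{sgn}\cdot\psi$ have coefficients $\pm(n-1)/n!$.

In $\mathrm{PGL}(2,q)$ a non-identity element fixes at most two points, so
$$1_\Delta=\tfrac12(1-\psi)-\tfrac12 1_U+\tfrac{q-1}{2}1_{\{1\}}.$$
Therefore $|\langle 1_\Delta,\chi\rangle|\le1/q$ for $\chi\ne1,\psi$. Let $u_1$ be the term of the non-trivial linear character, if there is one, and let $u_2$ be the sum of the remaining terms. ∎

**Lemma 6.** Let $b$ be a real $n\times n$ matrix with zero row and column sums. Put $\beta=\sum b_{ij}^2$, $\|b\|_\infty=\max|b_{ij}|$ and $h(g)=\sum_i b_{i,g(i)}$. Let $g$ be uniform in a $k$-transitive group of degree $n$. For $k=2,3,4$ respectively,
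$$\mathbb Eh^2=\frac{\beta}{n-1},\qquad |\mathbb Eh^3|=O\!\left(\frac{\beta\|b\|_\infty}{n}\right),\qquad \mathbb Eh^4\le\frac{\beta\|b\|_\infty^2}{n}+O\!\left(\frac{\beta^2}{n^2}\right).$$

*Proof.* For a set partition $\pi$ of $[k]$, let $\Sigma_\pi$ be the sum of $b_{i_1j_1}\cdots b_{i_kj_k}$ over all tuples $\mathbf i,\mathbf j$ that both have equality pattern exactly $\pi$. By $k$-transitivity,
$$\mathbb Eh^k=\sum_\pi\frac{\Sigma_\pi}{n(n-1)\cdots(n-|\pi|+1)}.$$
The one-block partition contributes $\frac1n\sum b_{ij}^k$. For $k=2$ both sums $\Sigma_\pi$ equal $\beta$, which gives the first formula.

By inclusion–exclusion, each $\Sigma_\pi$ is a linear combination, with bounded coefficients, of sums in which we require only that $\mathbf i$ is constant on the blocks of one partition and $\mathbf j$ on the blocks of another. Such a sum vanishes if either partition has a singleton block.

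For $k=3$ only $\sum b_{ij}^3$ survives. For $k=4$ the survivors are
$$\sum b_{ij}^4,\quad \sum_i\Big(\sum_jb_{ij}^2\Big)^2,\quad \sum_j\Big(\sum_ib_{ij}^2\Big)^2,\quad \operatorname{tr}\big((bb^{\mathsf T})^2\big),\quad \beta^2,$$
and each lies in $[0,\beta^2]$. The other two estimates follow. ∎

**Lemma 7 (mixing).** Let $i\ne j$ and let $k$ be any point. Let $f$ and $f'$ be real functions on $G_{i\to k}$ and $G_{j\to k}$. For independent uniform $x\in G_{i\to k}$ and $y\in G_{j\to k}$,
$$\big|\mathbb E\,f(x)f'(y)\big(1_\Delta(x^{-1}y)-\rho\big)\big|=O(1/n)\,\|f\|_2\|f'\|_2 .$$

*Proof.* Use the decomposition in Lemma 5. The function $\delta-\rho+u_1$ is $O(1/n)$ pointwise. Extending $f$ and $f'$ by zero to $G$ divides each norm by $\sqrt n$. So the contribution of $u_2$ is at most $n^2\|R_{u_2}\|\,\|f\|_2\|f'\|_2/n$, which is acceptable. It remains to treat $\psi$.

Put $z_{rp}(g)=1[g(r)=p]-\frac1{n-1}$. Since $x$ and $y$ disagree at $i$ and at $j$,
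$$\psi(x^{-1}y)=\sum_{r\ne i,j}\ \sum_{p\ne k}z_{rp}(x)z_{rp}(y)-\frac1{n-1}. \tag{3}$$
The matrix $f_{rp}=\mathbb E f(x)z_{rp}(x)$, indexed by $r\ne i$ and $p\ne k$, has zero row and column sums. As $G$ is 3-transitive, $G_{i\to k}$ is a coset of a group that is 2-transitive on $n-1$ points. Cauchy–Schwarz and Lemma 6 give
$$\sum f_{rp}^2=\mathbb E\Big[f(x)\sum_{r\ne i}f_{r,x(r)}\Big]\le\|f\|_2\Big(\frac{\sum f_{rp}^2}{n-2}\Big)^{1/2}.$$
Thus $\sum f_{rp}^2\le\|f\|_2^2/(n-2)$, and likewise for $f'$. Now (3) and Cauchy–Schwarz finish the proof. ∎

**Lemma 8.** Let $i,j,r$ be distinct and let $s\in\Delta_{j\to i}$. Then $W=\{g\in G_{i\to r}: g\in\Delta,\ gs\in\Delta\}$ has size $(\kappa+O(1/n))M$.

*Proof.* Let $g$ be uniform in $G_{i\to r}$. We must show that $\Pr(g\in W)=\kappa^2+O(1/n)$.

Apart from $(i,r)$, the graph of $g$ lies in the board $([n]\setminus\{i\})\times([n]\setminus\{r\})$. The numbers $X_1=\mathrm{fix}(g)$ and $X_2=\mathrm{fix}(gs)$ count its cells in
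$$B_1=\{(p,p):p\ne i,r\}\qquad\text{and}\qquad B_2=\{(s(p),p):p\ne j,r\}.$$
These sets have $n-2$ cells each, and they are disjoint because $s$ is a derangement. Each cell of $B_1\cup B_2$ shares a row or column with at most two others. If $G$ is $(k+1)$-transitive, then $k$ given cells of the board in distinct rows and columns all lie in the graph of $g$ with probability $1/((n-1)\cdots(n-k))$.

For $\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ it follows that
$$\mathbb E\binom{X_1+X_2}{k}=\frac{2^k}{k!}\big(1+O(k^2/n)\big)\qquad\text{for }k\le\lceil n^{1/3}\rceil .$$
The Bonferroni inequalities give $\Pr(X_1+X_2=0)=e^{-2}+O(1/n)$.

For $\mathrm{PGL}(2,q)$ it follows that $\mathbb EX_1$, $\mathbb EX_2$ and $\mathbb EX_1X_2$ all equal $1+O(1/n)$. By 2-transitivity, each of $G_{i\to r}$ and $G_{j\to r}$ contains at most $|U|/(n-1)=O(N/n)$ elements of $U$. So $X_1,X_2\in\{0,2\}$ with probability $1-O(1/n)$, and both are always at most 2. Hence
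$$\Pr(g\in W)=\mathbb E(1-X_1/2)(1-X_2/2)+O(1/n)=\tfrac14+O(1/n).\qquad∎$$

## 3. Finding a dense star

We use three published theorems, all for $\mathrm{PGL}(2,q)$ only.

* **Balog–Szemerédi–Gowers theorem** (Tao [17, §5]). For each $K$ there is $K'$ with the following property. Suppose a finite non-empty subset $A$ of a group contains at least $|A|^3/K$ solutions of $a_1^{-1}a_2=a_3^{-1}a_4$. Then there are a symmetric set $X\ni1$ and an element $g$ such that $X^2$ is covered by at most $K'$ left translates of $X$, $|X|\le K'|A|$, and $|A\cap gX|\ge|A|/K'$.
* **Product theorem** ([2, 15], extending Helfgott [10]). There are absolute constants $c,\varepsilon>0$ such that, if $Y$ generates $L=\mathrm{PSL}(2,q)$ with $q\ge4$, then $Y^3=L$ or $|Y^3|\ge c|Y|^{1+\varepsilon}$.
* **A consequence of Dickson's classification** [11, II.8.27]. A proper subgroup of $\mathrm{PSL}(2,q)$ either fixes a point of the projective line or has order $O(q^{3/2})$.

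Combining these three follows Bourgain and Gamburd [1]. The third-moment argument below adapts an idea of Ellis, Filmus and Friedgut [4]; see also Plaza [14].

**Proposition 9.** For each $K$ there is $\eta>0$ such that the following holds for large $n$. If $|D|\le KN$ and $A$ is independent in $\Gamma_D$ with $|A|\ge N$, then some star contains at least $\eta N$ elements of $A$.

*Proof.* Left translations preserve $\Gamma_D$ and permute the stars. So for $\mathrm{Sym}(n)$ we may assume that at least half of $A$ is even. We then apply the result for $\mathrm{Alt}(n)$, with constant $2K$, to $A\cap\mathrm{Alt}(n)$ and $D\cap\mathrm{Alt}(n)$.

For the other two families, pass to a subset so that $|A|=N$. Implied constants in this proof may depend on $K$. Let $b_{ij}=|A\cap G_{i\to j}|/N-1/n$, and define $h$ and $\beta$ as in Lemma 6. Since $b_{ij}\ge-1/n$, it suffices to bound $\|b\|_\infty$ below by a positive constant. We have
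$$h(g)=\mathbb E_{a\in A}\psi(a^{-1}g)\ge-1,\qquad \mathbb E_{a\in A}h(a)=\beta .$$
Also $\beta^2\le n\,\mathbb Eh^2=n\beta/(n-1)$, so $\beta\le2$.

Let $\theta$ be the proportion of pairs $(a,a')\in A\times A$ with $a^{-1}a'\in\Delta$. By independence, all these pairs have $a^{-1}a'\in D$. Lemma 5 gives
$$\theta=n^2\langle R_{1_\Delta}1_A,1_A\rangle=\delta(1-\beta)+O(1/n). \tag{4}$$

*The group $\mathrm{Alt}(n)$.* Split $\theta=n^2\langle R_{1_D}1_A,1_A\rangle$ over the isotypic components.

* The constants contribute $|D|/|G|\le K/n$.
* The projection of $1_A$ to $V_\psi$ is $\frac{n-1}{n}h$, whose squared norm is at most $\beta/n$. By (2), $R_{1_D}$ has norm $O(1/n)$ on $V_\psi$. The contribution is $O(\beta)$.
* On the other components $R_{1_D}$ has norm $O(n^{-3/2})$, by (2). As $\|1_A\|_2^2=1/n$, they contribute $O(n^{-1/2})$.

Comparing with (4) shows that $\beta$ is at least a positive constant. By Jensen's inequality and Lemma 6,
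$$\beta^4\le n\,\mathbb Eh^4\le\beta\|b\|_\infty^2+O(1/n),$$
and the claim follows.

*The group $\mathrm{PGL}(2,q)$, with $\beta\ge2/3$.* For $x\ge-1$, the polynomial $x^3+x^2$ is at least the non-negative convex function $x_+^3+x_+^2$, where $x_+=\max(x,0)$. Jensen's inequality on $A$ gives $n\,\mathbb E(h^3+h^2)\ge\beta^3+\beta^2$. Hence
$$n\,\mathbb Eh^3\ge\beta\Big(\beta^2+\beta-\frac n{n-1}\Big)\ge\frac\beta{10},$$
and the claim follows from Lemma 6.

*The group $\mathrm{PGL}(2,q)$, with $\beta<2/3$.* Now (4) gives $\theta\ge1/10$. By Cauchy–Schwarz, $A$ contains at least $(N^2/10)^2/|D|\ge N^3/(100K)$ solutions of $a_1^{-1}a_2=a_3^{-1}a_4$. Take $X$, $g$ and $K'$ from the Balog–Szemerédi–Gowers theorem.

Choose $A'\subseteq A\cap gX$ inside one coset of $L=\mathrm{PSL}(2,q)$, with $|A'|\ge N/(2K')$. Fix $a\in A'$ and put $Y=a^{-1}A'\subseteq X^2\cap L$. Then
$$|Y|\ge N/(2K'),\qquad |Y^3|\le|X^6|\le K'^6N .$$
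Since $N=q(q-1)$, the product theorem shows that $Y$ does not generate $L$ when $q$ is large. By Dickson's classification, $\langle Y\rangle$ fixes a point. Thus $A'=aY$ lies in a star. ∎

## 4. Local inequalities

Fix a deletion set $D$, an independent set $A$ of $\Gamma_D$, and a point $k$. The stars $H_i=G_{i\to k}$ partition $G$. Define
$$A_i=A\cap H_i,\qquad \mu_i=\frac{|A_i|}{N},\qquad c_{ij}=\frac{|D\cap G_{j\to i}|}{M}=c_{ji}\in[0,1]\quad(i\ne j).$$
For a set $I$ of points, write $\mu(I)=\sum_{i\in I}\mu_i$ and $c(I)=\sum_{\{i,j\}\subseteq I}c_{ij}$.

Distinct stars share at most $N/(n-1)$ elements, so $2\ell(D)\ge|D|\ge2Mc(I)-|I|^4N/(n-1)$. With (1), this gives
$$c(I)\le \ell(D)/\mathbf d+O(|I|^4/n). \tag{5}$$

For $x\in H_i$, the map $y\mapsto x^{-1}y$ is a bijection $H_j\to G_{j\to i}$. So between $H_i$ and $H_j$, the graph $\Gamma$ is $M$-regular and $\Gamma_D$ is $(1-c_{ij})M$-regular. In particular,
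$$\text{each vertex of }A_j\text{ has at most }c_{ij}M\text{ neighbours in }A_i\text{ in the graph }\Gamma. \tag{6}$$

Put $\xi=n^{-1/3}$, and write $X\gtrsim Y$ for $X\ge Y-O(\xi)$. Call a point $i$ *heavy* if $\mu_i\ge n^{-4/3}$. Call a pair $\{i,j\}$ *open* if $c_{ij}<1$, that is, if $\Delta_{\{i,j\}}\not\subseteq D$.

**Lemma 10.** Let $i\neq j$.

(a) If $\{i,j\}$ is open, then $\mu_i+\mu_j\le1$.

(b) If $j$ is heavy, then $c_{ij}\gtrsim\mu_i$.

(c) If $A_j\ne\emptyset$ and $\mu_i\ge1-\xi$, then $c_{ij}\gtrsim1$.

*Proof.* (a) If $s\in\Delta_{j\to i}\setminus D$, the edges $\{x,xs\}$ with $x\in H_i$ form a perfect matching of $H_i\cup H_j$ in $\Gamma_D$.

(b) Count the $\Gamma$-edges between $A_i$ and $A_j$. By (6) and Lemma 7, $\rho c_{ij}\mu_j\ge\rho\mu_i\mu_j-O(\sqrt{\mu_j}/n)$. Divide by $\rho\mu_j$.

(c) A vertex of $A_j$ has at least $M-\xi N$ $\Gamma$-neighbours in $A_i$. Apply (6). ∎

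The next lemma shows that a single extra vertex of $A$ can force many deletions. An *$I$-clique* is a clique $(x_i)_{i\in I}$ of $\Gamma_D$ with $x_i\in H_i$ for each $i$.

**Lemma 11.** Let $|I|\in\{2,3\}$. Suppose that $\mu(I)\ge1-\xi$ and that there are at least $N^{|I|}/n$ $I$-cliques. Then $\mu(I)\le1$, and $\sum_{i\in I}c_{ir}\gtrsim1$ for every $r\notin I$ with $A_r\ne\emptyset$.

*Proof.* Choose an $I$-clique $(x_i)$ uniformly at random. The stabiliser of $k$ acts on $I$-cliques by left multiplication. It acts regularly on each $H_j$ and preserves each quotient $x_j^{-1}x_i$. Hence $x_j$ is uniform on $H_j$ and independent of $x_j^{-1}x_i$.

The variable $Z=\sum_{j\in I}1_A(x_j)$ takes values in $\{0,1\}$ and has mean $\mu(I)$. So $\mu(I)\le1$ and $\mathbb E|1-Z|\le\xi$.

Fix $a\in A_r$ and $i\in I$, and put $\phi=1_\Delta(a^{-1}x_i)-\rho$. Then $\mathbb E\phi=0$.

Let $j\in I\setminus\{i\}$, and set $v=x_j^{-1}a$ and $s=x_j^{-1}x_i$. These are independent, and $v$ is uniform on $G_{r\to j}$. Each value of $s$ occurs in at most $N^{|I|-1}$ cliques. So the density of $s$ with respect to the uniform measure on $G_{i\to j}$ is at most $n$. This density has mean 1, so its $L^2$ norm is at most $\sqrt n$. Lemma 7 now gives
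$$\mathbb E[1_A(x_j)\phi]=\mathbb E\big[1_A(av^{-1})\big(1_\Delta(v^{-1}s)-\rho\big)\big]=O(n^{-1/2}).$$
Consequently
$$\mathbb E[1_A(x_i)\phi]=\mathbb E[(Z-1)\phi]-\sum_{j\in I\setminus\{i\}}\mathbb E[1_A(x_j)\phi]=O(\xi).$$
Thus $a$ has $(\rho\mu_i+O(\xi))N$ $\Gamma$-neighbours in $A_i$. By (6), $c_{ir}\gtrsim\mu_i$. Sum over $i\in I$. ∎

**Lemma 12.** Let $\{i,j\}$ be an open pair of heavy points with $\mu_i+\mu_j\ge1-\xi$. If $r\ne i,j$ and $A_r\ne\emptyset$, then $c(\{i,j,r\})\gtrsim1+\kappa$.

*Proof.* Suppose first that $c_{ij}\le1-\xi$. Then $\Gamma_D$ has at least $\rho\xi N^2\ge N^2/n$ edges between $H_i$ and $H_j$. Lemma 11 gives $c_{ir}+c_{jr}\gtrsim1$, and Lemma 10(b) gives $c_{ij}\gtrsim1/2$. The total is $\gtrsim3/2\ge1+\kappa$.

Now suppose that $c_{ij}>1-\xi$. Choose $s\in\Delta_{j\to i}\setminus D$ and $a\in A_r$. Each of the $N$ disjoint edges $\{x,xs\}$ with $x\in H_i$ contains at most one vertex of $A$, so all but at most $\xi N$ of them meet $A$. Apply Lemma 8 with $g=a^{-1}x\in G_{i\to r}$. It shows that $(\kappa+O(1/n))M$ of these edges have both ends $\Gamma$-adjacent to $a$. By (6), $c_{ir}+c_{jr}\gtrsim\kappa$. ∎

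**Lemma 13.** Let $I$ consist of three heavy points, with $\mu(I)\ge1-\xi$ and $c(I)\le\frac32-\xi$. Then the conclusions of Lemma 11 hold for $I$.

*Proof.* Write $I=\{i,j,l\}$, with $c_{ij}$ the largest of the three values. Then $c_{il}+c_{jl}\le1-\frac23\xi$. By Lemma 10(b),
$$c_{il}+c_{jl}\gtrsim\max(\mu_i,\mu_l)+\max(\mu_j,\mu_l)\ge\tfrac23\mu(I),$$
and therefore $c_{ij}\le0.9$.

Let $E$ and $E'$ be the adjacency indicators of $\Gamma$ and $\Gamma_D$. Choose $x\in H_i$, $y\in H_j$ and $z\in H_l$ independently and uniformly. Since $(E_{xz}-E'_{xz})(E_{yz}-E'_{yz})\ge0$,
$$\mathbb E[E'_{xy}E'_{xz}E'_{yz}]\ge\mathbb E[E'_{xy}E'_{xz}E_{yz}]+\mathbb E[E'_{xy}E_{xz}E'_{yz}]-\mathbb E[E'_{xy}E_{xz}E_{yz}].$$
In the first and third terms on the right, fix $x$ and apply Lemma 7 to $E_{yz}$. In the second, fix $y$ and apply it to $E_{xz}$. By regularity, the right side equals
$$\rho^3(1-c_{ij})(1-c_{il}-c_{jl})+O(1/n)\ \ge\ \rho^3\xi/15-O(1/n)\ \ge\ 1/n .$$
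So Lemma 11 applies. ∎

## 5. The lower bound in Theorem 1

Put $Q=\binom{t+2}2$. Implied constants may now depend on $t$. Suppose that $w(D)\le t$ and that $A$ is independent in $\Gamma_D$ with $|A|>tN$. We may assume $\ell(D)\le Q\mathbf d$, so $|D|\le2QN$.

By Proposition 9, we can choose $k$ and rename the points so that
$$\mu_1\ge\mu_2\ge\dots\ge\mu_n,\qquad \mu_1\ge\eta=\eta(t)>0 .$$
Let $[m]$ be the set of heavy points. The other points have total weight at most $\xi$, so
$$\mu([m])>t-\xi. \tag{7}$$

The number $m$ is bounded in terms of $t$. Indeed, Lemma 10(b) gives $c_{1j}\ge\eta/2$ for $2\le j\le m$. If $m>m_0:=\lceil2(Q+1)/\eta\rceil$, then $c([m_0+1])\ge Q+1$, contrary to (5). By (5) again, it suffices to prove
$$c([m+2])\gtrsim Q-2+\kappa. \tag{8}$$

As $w(D)\le t$, every set of $t+1$ points contains an open pair. Lemma 10(a) gives $\mu([t+1])\le t$, so $A_{t+2}\ne\emptyset$.

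Let $F$ be the graph of open pairs on $[m]$, and take a maximum matching in $F$, with $\nu$ edges. Its edges and the unmatched points partition $[m]$ into $m-\nu$ *blocks*. Each block has weight at most 1 by Lemma 10(a). Hence (7) gives $m\ge t+\nu$.

**Case 1: $m=t+\nu$.** There are $t$ blocks, and by (7) each has weight at least $1-\xi$.

If $\nu=0$, Lemma 10(c) gives $c_{ij}\gtrsim1$ for every pair in $[t+2]$ other than $\{t+1,t+2\}$. Thus $c([t+2])\gtrsim Q-1$.

If $\nu\ge1$, fix a block $J_0$ of size two. Since $\mu([m])\le t$, the point $r=m+1$ has $A_r\ne\emptyset$. For distinct blocks $I$ and $J$, Lemma 10(b) gives
$$\sum_{i\in I,\,j\in J}c_{ij}\gtrsim|J|\,\mu(I)\gtrsim|J|.$$
So pairs of points in different blocks contribute $\gtrsim\binom t2+(t-1)$ to $c([m+1])$, the last term coming from $J_0$. By Lemmas 10(c) and 12, every block $I$ has $c(I\cup\{r\})\gtrsim1$, and $c(J_0\cup\{r\})\gtrsim1+\kappa$. Altogether,
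$$c([m+1])\gtrsim\binom t2+(t-1)+t+\kappa=Q-2+\kappa .$$

In the remaining cases $m\ge t+\nu+1$. Then $[m]$ contains an open pair, so $\nu\ge1$ and $m\ge t+2$. We will use the following consequence of Lemma 10(b):
$$c(I)\gtrsim\frac{|I|-1}{2}\,\mu(I)\qquad\text{for }I\subseteq[m]. \tag{9}$$

**Case 2: $m=t+2$.** Here $\nu=1$, so the edges of $F$ either share a common vertex or form a triangle. Removing a common vertex would leave $t+1$ points with no open pair. So the edges form a triangle on a set $I$. Then $c([m])=Q-3+c(I)$, and $\mu(I)\ge1-\xi$ by (7).

If $c(I)>\frac32-\xi$, then (8) holds because $\kappa\le\frac12$. Otherwise Lemma 13 gives $\mu(I)\le1$, so $\mu([m])\le t$ and $A_{m+1}\ne\emptyset$. The same lemma then gives $\sum_{i\in I}c_{i,m+1}\gtrsim1$. Since $c(I)\gtrsim1$ by (9), we get $c([m+1])\gtrsim Q-1$.

**Case 3: $m=t+3$.** Here $\nu\le2$.

If $t=1$, then (7) and (9) give $c([4])\gtrsim\frac32\ge1+\kappa$.

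If $t=2$, it is enough to show $c([5])\gtrsim\frac92$. Suppose first that $\mu_3+\mu_4+\mu_5>1$. Then every triple $I\subseteq[5]$ has $\mu(I)>1$, so $c(I)>\frac32-\xi$ by Lemma 13. Each pair lies in three of the ten triples, so $c([5])\gtrsim5$. Otherwise $\mu_1+\mu_2\ge1-\xi$, and Lemma 10(b) gives
$$c([5])\gtrsim4\mu_1+3\mu_2+2\mu_3+\mu_4\ge\mu([5])+\tfrac52(\mu_1+\mu_2)\gtrsim\tfrac92 .$$

Let $t\ge3$. A graph on $v$ vertices with no three disjoint edges has at most $2v$ edges. This is trivial for $v\le5$, and for $v\ge6$ the Erdős–Gallai theorem [5] gives the bound $\max(10,2v-3)$. Apply this to the subgraph of $F$ induced on $\{i\in[m]:1-\mu_i>x\}$ and integrate over $x\in[0,1]$. We obtain
$$\sum_{\{i,j\}\in E(F)}\min(1-\mu_i,1-\mu_j)\le2\sum_{i\le m}(1-\mu_i)\le6+2\xi .$$
Pairs that are not open have $c_{ij}=1$. So by Lemma 10(b),
$$c([m])\gtrsim\binom{t+3}2-6=Q+t-4\ge Q-1.$$

**Case 4: $m\ge t+4$.** By (7) and (9), $c([m])\gtrsim t(t+3)/2=Q-1$.

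This proves (8) in every case, and with it the lower bound. ∎

## 6. Constructions and consequences

### The upper bound in Theorem 1

Choose a derangement $s\in G$ with a cycle of length at least 3. Name two consecutive points of that cycle so that $s(2)=1$. Choose further points $3,\dots,t+2$ one at a time, avoiding the earlier points and their images under $s^{\pm1}$. Then $(2,1)$ is the only pair $(i,j)\in[t+2]^2$ with $s(i)=j$.

Let $W=\{g\in G_{1\to3}:g\in\Delta,\ gs\in\Delta\}$, and put
$$D=\big(\Delta_{\{1,2\}}\setminus\{s,s^{-1}\}\big)\ \cup\ W\cup W^{-1}\ \cup\bigcup_{\substack{1\le i<j\le t+2\\ j\ge4}}\Delta_{\{i,j\}} .$$
By Lemma 8 and (1),
$$\ell(D)\le(Q-2)\mathbf d+|W|=(Q-2+\kappa+O(1/n))\mathbf d .$$

We check that $w(D)\le t$. The pair $\{1,2\}$ is open because $s\notin D$. Distinct stars share $O(N/n)$ elements, so $|D\cap G_{1\to3}|\le|W|+O(N/n)<M$, and $\{1,3\}$ is open. Likewise $|D\cap G_{i\to j}|=O(N/n)$ if $\{i,j\}=\{2,3\}$ or $\{i,j\}\not\subseteq[t+2]$, so these pairs are open too. A set of at least two points with no open pair therefore lies in $[t+2]$ and contains at most one of $1,2,3$. Hence $w(D)\le t$.

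Put $H_i=G_{i\to1}$, fix $a\in H_3$, and define
$$A_1=\{x\in H_1:a^{-1}xs\in\Delta\},\qquad A_2=(H_1\setminus A_1)s\subseteq H_2,$$
$$A=A_1\cup A_2\cup\{a\}\cup\bigcup_{4\le j\le t+2}H_j .$$
Then $|A|=tN+1$, and $A$ is independent in $\Gamma_D$ for the following reasons.

* Each star is independent, and all edges from $H_j$ with $4\le j\le t+2$ to the rest of $A$ have been deleted.
* The only remaining edges between $H_1$ and $H_2$ are the pairs $\{x,xs\}$, and $A$ contains exactly one end of each.
* By the definition of $A_2$, the vertex $a$ has no $\Gamma$-neighbour in $A_2$.
* If $x\in A_1$ is a $\Gamma$-neighbour of $a$, then $a^{-1}x\in W\subseteq D$.

This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

By (5), $w(D)\le2$. Theorem 1 with $t=w(D)$ gives $\alpha(\Gamma_D)\le w(D)N$, and the reverse inequality always holds. Sharpness is the upper bound in Theorem 1 for $t=1$. If $\ell(D)<\mathbf d$ then $w(D)=1$, which gives EKR robustness. ∎

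### Proof of Corollary 3

For $|T|=t+1$ we have $\alpha(\Gamma_{\Delta_T})>tN$ and $\ell(\Delta_T)\le\binom{t+1}2\mathbf d\le(Q-2)\mathbf d$. So $\ell(D)\le(Q-2)\mathbf d$, and Theorem 1 forces $w(D)\ge t+1$. By minimality, $D=\Delta_T$ for some $T$ of size $t+1$. By (5), $w(D)=t+1$. Theorem 1 with $t+1$ in place of $t$ now gives $\alpha(\Gamma_D)=(t+1)N$. ∎

### Proof of Proposition 4

For $q=2$ there is only one label, so the group is strict EKR robust. For each $q\ge3$ we construct $D$ with $w(D)=1$ and $\alpha(\Gamma_D)>N$.

*Odd $q$.* Take $D=\Delta\cap\mathrm{PSL}(2,q)$. Then $\mathrm{PSL}(2,q)$ is an independent set of size $|G|/2>N$. Multiplication by a generator of $\mathbb F_{q^2}^*$ induces a derangement of the projective line with non-square determinant. Its conjugates lie outside $D$, and by 2-transitivity they meet every $\Delta_{i\to j}$ with $i\ne j$. So $w(D)=1$.

*Even $q\ge4$.* The group is 3-transitive and contains a $(q+1)$-cycle. So there are derangements $s,s'$ with $s(2)=s'(3)=1$ and $s(1)=s'(1)=4$. Put
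$$D=(\Delta_{\{1,2\}}\cup\Delta_{\{1,3\}})\setminus\{s^{\pm1},s'^{\pm1}\},\qquad A=(G_{1\to1}\setminus\{\mathrm{id}\})\cup\{s,s'\}.$$
We have $\Delta_{2\to1}\setminus D=\{s\}$ and $\Delta_{3\to1}\setminus D=\{s'\}$. So the identity is the only $\Gamma_D$-neighbour of $s$ or $s'$ in $G_{1\to1}$. Also $s$ and $s'$ agree at the point 1. Thus $A$ is independent and has size $N+1$. The pairs $\{1,2\}$ and $\{1,3\}$ are open, and it remains to show that every other pair $\{i,j\}$ is open.

Let $q\ge8$. The set $D\cap G_{i\to j}$ is covered by four sets $G_{i\to j}\cap G_{k\to l}$ with $(k,l)\ne(i,j)$. If such a set is non-empty, it has $q-1$ elements, each fixing at most two points. There are at least $q-3$ points outside $\{i,j,k,l\}$, and each is fixed by one of these elements. Hence the set contains at most $q-1-\lceil(q-3)/2\rceil=q/2$ derangements. It follows that $|D\cap G_{i\to j}|\le2q<q(q-1)/2=M$.

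For $q=4$ we have $G=\mathrm{Alt}(5)$. Take $s=(2\,1\,4\,5\,3)$ and $s'=(3\,1\,4\,2\,5)$. None of $s$, $s'$ and $(1\,4\,3\,2\,5)$ lies in $D$, and every pair of points is consecutive in one of these three cycles. ∎

## References

1. J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$, *Ann. of Math.* 167 (2008).
2. E. Breuillard, B. Green and T. Tao, Approximate subgroups of linear groups, *Geom. Funct. Anal.* 21 (2011).
3. M. Deza and P. Frankl, On the maximum number of permutations with given maximal or minimal distance, *J. Combin. Theory Ser. A* 22 (1977).
4. D. Ellis, Y. Filmus and E. Friedgut, A quasi-stability result for dictatorships in $S_n$, *Combinatorica* 35 (2015).
5. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959).
6. C. Godsil and K. Meagher, *Erdős–Ko–Rado Theorems: Algebraic Approaches*, Cambridge University Press, 2016 (general background).
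7. W. T. Gowers, Quasirandom groups, *Combin. Probab. Comput.* 17 (2008).
8. K. Gunderson, K. Meagher, J. Morris, V. R. T. Pantangi and M. N. Shirazi, A new measure of robustness of Erdős–Ko–Rado theorems on permutation groups, arXiv:2502.14582.
9. K. Gunderson, K. Meagher, J. Morris, V. R. T. Pantangi and M. N. Shirazi, Robustness of Erdős–Ko–Rado theorems on permutations and perfect matchings, arXiv:2406.15739.
10. H. A. Helfgott, Growth and generation in $\mathrm{SL}_2(\mathbb Z/p\mathbb Z)$, *Ann. of Math.* 167 (2008).
11. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
12. C. Y. Ku and T. W. H. Wong, Intersecting families in the alternating group and direct product of symmetric groups, *Electron. J. Combin.* 14 (2007).
13. K. Meagher and P. Spiga, An Erdős–Ko–Rado theorem for the derangement graph of $\mathrm{PGL}(2,q)$ acting on the projective line, *J. Combin. Theory Ser. A* 118 (2011).
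14. R. Plaza, Stability for intersecting families in $\mathrm{PGL}(2,q)$, *Electron. J. Combin.* 22 (2015).
15. L. Pyber and E. Szabó, Growth in finite simple groups of Lie type, *J. Amer. Math. Soc.* 29 (2016).
16. R. Rasala, On the minimal degrees of characters of $S_n$, *J. Algebra* 45 (1977).
17. T. Tao, Product set estimates for non-commutative groups, *Combinatorica* 28 (2008).
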